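\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\pr}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\square$\medskip}

\title{\bf The Center Set of the Abel Differential Equation\\ over a Generic Coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the Abel equation $y'=p(x)y^3+q(x)y^2$ on a segment, where $p,q$ are complex polynomials with zero integral, $q$ is fixed, and $\deg p<d$. Briskin, Pakovich and Yomdin proved that the centers which are not explained by the Composition Condition form a set of dimension at most $[d/6]+2$. For special $q$ such centers do exist.

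We show that for a generic $q$ of any degree at least four there are none: the Center Set equals the Composition Set. For a very general $q$ this holds in all degrees of $p$ at once. The proof specializes $q$ to a polynomial of degree one, for which we establish the Composition Conjecture with no restriction on $p$. This also settles a conjecture of Yang and Tang. Our main tool is a descent of the equation along $x\mapsto x^\ell$ for a large prime $\ell$.
\end{abstract}

\section{Introduction}

The Abel differential equation
\begin{equation}\label{abel}
y'=p(x)y^3+q(x)y^2,\qquad p,q\in\C[x],
\end{equation}
has a center on $[a,b]$ if $y(a)=y(b)$ for all solutions with small $y(a)$. We normalize $a=-1$, $b=1$, and let $P,Q$ be the primitives of $p,q$ vanishing at $-1$. A center forces $P(1)=Q(1)=0$. So we always take $P,Q$ in the space $\cP$ of polynomials vanishing at $\pm1$, and write $\cP_d$ for its subspace of polynomials of degree at most $d$.

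The Composition Condition asks that
$$P=\tilde P(W),\qquad Q=\tilde Q(W),\qquad W(-1)=W(1)$$
for some polynomials $\tilde P,\tilde Q,W$. It is sufficient for a center \cite{al,bfy}, and the Composition Conjecture of \cite{bfy} asserted that it is necessary. Gin\'e, Grau and Santallusia \cite{ggs} found a counterexample with $\deg P=10$, $\deg Q=5$, and Gavrilov \cite{gav} included it in a family of Darboux integrable ones. The question is therefore how rare the non-composition centers are.

Fix $Q$. The Center Set $CS_{d,Q}$ consists of those $P\in\cP_d$ for which \eqref{abel} has a center, and the Composition Set $COS_{d,Q}\subset CS_{d,Q}$ of those for which the Composition Condition holds. Building on \cite{bry,pm,pak}, Briskin, Pakovich and Yomdin proved that every component of $CS_{d,Q}$ not contained in $COS_{d,Q}$ has dimension at most $[d/6]+2$ (\cite{bpy}, Theorem 1.2). They work at infinity in $\cP_d$, that is, with large $P$. Pakovich's solution of the real parametric problem \cite{pak2} assumes a whole line of centers. Arguments of this kind cannot detect an isolated center.

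Even the case of a linear $q$ has remained open. Yang and Tang \cite{yt} showed that if $y'=\varepsilon p(x)y^3+2xy^2$ has a center for small $\varepsilon$, then $p$ is odd, and conjectured that the parameter $\varepsilon$ can be dropped. This was confirmed for $\deg p\le5$ in \cite{ala}; see also \cite{ala2}.

\subsection{Statement of the main results}

For generic $Q$ we replace the bound $[d/6]+2$ by the absence of non-composition centers, isolated or not.

\begin{theo}\label{main1}
Let $m\ge5$, and let $d$ be arbitrary. There is a proper algebraic subset $\Sigma_{d,m}\subset\cP_m$, defined over $\mathbb Q$, such that for all $Q\in\cP_m\setminus\Sigma_{d,m}$
$$CS_{d,Q}=COS_{d,Q}=\C[Q]\cap\cP_d .$$
In particular, let $Q=(x^2-1)(c_0+c_1x+\dots+c_{m-2}x^{m-2})$, with the $c_i$ algebraically independent over $\mathbb Q$. Then for $P\in\cP$ of any degree, equation \eqref{abel} has a center if and only if $P$ is a polynomial in $Q$.
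\end{theo}

By the example of \cite{ggs}, the exceptional set cannot be omitted for any $m\ge5$, $d\ge10$. In degree two there are no exceptions.

\begin{theo}\label{main2}
Let $\deg Q=2$. Then for $P\in\cP$ of any degree, equation \eqref{abel} has a center if and only if $P$ is even. Thus $CS_{d,Q}=COS_{d,Q}$ for all $d$, and the conjecture of Yang and Tang is true.
\end{theo}

We do not prove Theorem \ref{main1} for $m=3,4$. Nor do we decide whether, for every fixed $Q\neq0$, the degrees of the non-composition centers are bounded.

In Sections 3 and 4 we prove Theorem \ref{main2} together with its infinitesimal version. We transform the equation into one which depends only on $x^\ell$, and read the center condition from the powers of $\ell$ in the denominators. In Section 5 we show that a family of non-composition centers can escape to infinity only over a set of $Q$ of codimension at least two. It follows in Section 6 that such a family over the generic $Q$ would specialize to $Q=x^2-1$, where it cannot exist.

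Several ideas are borrowed. Large primes in denominators were used for moment problems in \cite{fpyz}. Our descent is a nonlinear variant of Cartier descent \cite{katz}. The proof of Lemma \ref{inf} adapts the local analysis at definite polynomials from \cite{bry,bpy}. The codimension argument of Section 6 is the one behind Jelonek's theorem on the set where a map is not proper \cite{jel}.

\section{Preliminaries: Center Equations and composition}

\subsection{Poincar\'e mapping and Center Equations}

We use formal equations
\begin{equation}\label{formal}
dv=\cA(x,v)\,dx=\sum_{k\ge1}v^{k+1}dA_k(x),
\end{equation}
where the $A_k$ are polynomials with $A_k(0)=0$. Let $G_{x_0,x_1}(v)$ be the value at $x_1$ of the solution which equals $v$ at $x_0$. Its coefficient at $v^{k+1}$ is $\int dA_k$ plus an integer combination of iterated integrals of $dA_{k_1},\dots,dA_{k_r}$, with $r\ge2$ and $k_1+\dots+k_r=k$. The series $\Gamma(x,v)=G_{-x,x}(v)$ satisfies
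\begin{equation}\label{pde}
\Gamma_x=\cA(x,\Gamma)+\cA(-x,v)\Gamma_v,\qquad \Gamma(0,v)=v .
\end{equation}
In particular, $\Gamma\equiv v \pmod{v^{k+2}}$ if $A_1,\dots,A_k$ are even.

Put $f(\tau)=(1-\tau)^{1/2}=\sum b_i\tau^i$. For an odd prime $\ell$ all $b_i$ are $\ell$-integral, and they are units for $i<\ell/2$. The substitution $v^{-2}=y^{-2}+2P$ is the identity over $x=\pm1$, and it transforms \eqref{abel} into
\begin{equation}\label{veq}
dv=\omega:=v^2f(2Pv^2)\,dQ .
\end{equation}
Write $G_{-1,1}(v)=v+\sum V_k(P,Q)v^{k+1}$. The Center Equations are $V_k=0$, $k\ge1$. They have rational coefficients, and their solutions are preserved by $(P,Q)\mapsto(\lambda^2P,\lambda Q)$.

Only odd $k$ occur in \eqref{veq}, so the terms of $V_k$ have positive degrees in $Q$ of the same parity as $k$. Let $M_k$ be the part of $V_k$ of degree one in $Q$ for odd $k$, and of degree two for even $k$. These are the moments and the second Melnikov coefficients:
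\begin{equation}\label{mel}
M_{2i+1}=2^ib_i\int_{-1}^1P^i\,dQ,\qquad
\sum_{k\ \rm even}M_kv^{k+1}=\int_{-1}^1\Big(\int_{-1}^x\omega\Big)\partial_v\omega .
\end{equation}

A system of polynomial equations and inequations over $\mathbb Q$ which has a complex solution has an algebraic one. Hence in the arithmetic arguments below we may assume that all coefficients lie in a number field. For a prime $\ell$ we fix a place over $\ell$, and denote by $\cO$ the ring of integers of the completion. For large $\ell$ the place is unramified, and any finitely many given nonzero numbers are units.

\begin{lemma}\label{mom}
Over a field of characteristic zero or greater than $4M+1$, let $H_0$ be an odd polynomial of degree at most $2M+1$. Let $H_{N+1}=u_N\int_0^XH_N X\,dX$, with $u_N\ne0$, for $0\le N<M$. If $H_N(1)=0$ for $0\le N\le M$, then $H_0=0$.
\end{lemma}
\pr $H_N(1)$ is a nonzero multiple of $\int_0^1(1-X^2)^NdH_0$. So $\int_0^1X^{2N}H_0'\,dX=0$ for $N\le M$. The Cauchy matrix $\big(1/(2i+2N+1)\big)_{0\le i,N\le M}$ is invertible, whence $H_0'=0$. \qed

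\subsection{Right factors and the moment problem}

A polynomial $W$ is a right factor of $P$ if $P\in\C[W]$. We call a pair $P,Q$ {\it primitive} if they have no common right factor of degree greater than one. By L\"uroth's theorem, the map $x\mapsto(P(x),Q(x))$ is then injective outside a finite set. By \cite{eng}, two right factors of a nonconstant polynomial are both right factors of a polynomial whose degree is the least common multiple of their degrees.

For $0\ne P\in\cP$, consider the right factors $W$ with $W(-1)=W(1)$ which have no right factor of smaller degree with this property. Let $W_1,\dots,W_h$ be all of them, up to composition on the left with linear polynomials. If $h=1$, then $P$ is called {\it definite}. We use the following results of \cite{pm,pak}, in the form given in \cite{bpy}, Theorems 3.1 and 4.1. Here $T_n$ are the Chebyshev polynomials.

\begin{theo}\label{pmp}
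The moments $\int_{-1}^1P^idQ$, $i\ge0$, all vanish if and only if $Q=\sum_jS_j(W_j)$ for some polynomials $S_j$. If $h>1$, then $W_j=\hat W_j\circ U_1$, where $U_1(-1)\ne U_1(1)$, and one of the following holds, with $U,R$ polynomials.
\begin{itemize}
\item[(a)] $h=2$, $\hat W_1=z^n$, $\hat W_2=z^rR(z^n)$ and $P=U(W_2^n)$, where $n>1$, $r>0$ are coprime.
\item[(b)] $h=2$, $\hat W_j=T_{n_j}$ and $P=U\circ T_{n_1n_2}\circ U_1$, where $n_1,n_2>1$ are coprime.
\item[(c)] $h=3$, and the degree of each $\hat W_j$ is a composite number.
\end{itemize}
\end{theo}

\section{Descent modulo a prime}

In Sections 3 and 4 we put $Q=x^2-1$. Let $\eta$ be a symbol with $\eta^2=0$. For even $P_0$, the equation with $P=P_0+\eta P_1$ has a center exactly when the derivatives of all $V_k$ at $P_0$ in the direction $P_1$ vanish.

\begin{proposition}\label{key}
Let $P_0\in\cP$ be even of degree $n\ge6$, and let $P_1\in\cP$ be odd, nonzero, of degree $\nu$. Let either $\theta=1$ and $\nu<n$, or $\theta=\eta$. Then equation \eqref{abel} with $P=P_0+\theta P_1$ has no center.
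\end{proposition}

Assume that there is a center. We shall show that integral changes of variables then make the equation symmetric under $x\mapsto-x$ up to a high order, while an explicit coefficient of $\Gamma$ forbids this.

\subsection{Admissible equations}

Choose a large prime $\ell\equiv1\pmod n$, so that $P_0,P_1\in\cO[x]$ have unit leading coefficients. ``Integral'' means having coefficients in $\cO[\theta]$. ``Bounded'' means bounded in terms of $n$ and $\nu$, and $\ell$ is larger than all bounded numbers that occur. Put
$$s=\frac n2-2,\qquad s'=s+n-\nu,\qquad D=s+s',\qquad k_0=1+\frac{4(\ell-1)}n .$$
Thus $s>0$, and $s'>s$ if $\theta=1$. The integer $k_0$ is odd, $k_0<\ell$, and $nk_0/2=2\ell+s$.

The monomial $cx^jv^k$ has {\it order} $k$ and {\it defect} $nk/2-j$. Throughout this section we discard orders greater than $(3n+5)\ell$. A monomial of positive order is {\it admissible} if
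\begin{itemize}
\item either $j$ is even, $c\in\cO[1/\ell]$, and the defect is at least $s$;
\item or $j$ is odd, $c\in\theta\cO[1/\ell]$, and the defect is at least $s'$, and at least $D$ if $k$ is even.
\end{itemize}
Equation \eqref{formal} is admissible if all monomials of $\sum A_kv^k$ are. A substitution $v\mapsto g(x,v)$ is admissible if all monomials of $g/v-1$ are. Equation \eqref{veq} is admissible. Since $s'>s$ or $\theta^2=0$, we have the following rule.
\begin{equation}\label{rule}
\begin{array}{l}
\text{A nonzero product of two or more admissible monomials is admissible.}\\
\text{Its defect is at least $2s$ if $j$ is even, and at least $D$ if $j$ is odd.}
\end{array}
\end{equation}
In particular, $\Gamma/v-1$ consists of admissible monomials for any admissible equation. For an order $k_*$ to be chosen below, consider two properties of such an equation.
\begin{itemize}
\item[(C)] The series $\Gamma(1,v)$ is integral.
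\item[(T)] All monomials of $\Gamma/v$ of order at most $k_*$ and defect at most $D$ are integral.
\end{itemize}
By assumption, \eqref{veq} has property (C).

\begin{lemma}\label{inv}
An integral admissible substitution preserves admissibility. The old and the new equation have property (C) simultaneously, and likewise property (T).
\end{lemma}
\pr The first claim follows from \eqref{rule}. The series $\Gamma$ is replaced by $g(x,\cdot)\circ\Gamma\circ g(-x,\cdot)^{-1}$, which gives the claim about (C). For (T), note that a monomial of $\Gamma/v$ of defect greater than $D$ can only produce monomials of defect greater than $D$. If $\theta=1$, this is because all defects are nonnegative. If $\theta=\eta$, then $\Gamma-v$ is a multiple of $\eta$, so the other factors have even $j$ and nonnegative defect. \qed

\subsection{A coefficient which is not integral}

\begin{lemma}\label{nonint}
There is $k_*<k_0+2\ell$ for which equation \eqref{veq} does not have property (T). If $s'=0$, we can take $k_*<k_0+\ell$.
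\end{lemma}
\pr Let $c,c_1$ be the leading coefficients of $2P_0,P_1$. Put $\tau=cx^nv^2$ and $\alpha=(\nu+2)/n$, and let $(\alpha)_N$ denote the rising factorial. The terms of \eqref{veq} with even $j$ and defect $s$, and those with odd $j$ and defect $s'$, give the following parts of $\cA$:
$$\cA_0=2xv^2f(\tau),\qquad \cA_1=-2\theta c_1x^{\nu+1}v^4/f(\tau).$$
By \eqref{pde} and \eqref{rule}, the part of $\Gamma$ with odd $j$ and defect $s'$ is
$$\Gamma_1=2\int_0^x\cA_1dx=-\frac{4\theta c_1}n\,x^{\nu+2}v^4\psi(\tau),\qquad
\psi=\sum_{i\ge0}\frac{(1/2)_i}{i!}\,\frac{\tau^i}{\alpha+i}.$$
Since \eqref{veq} contains only odd orders, the part with odd $j$, even order and defect $D$ is
$$\Gamma_2=\int_0^x(\Gamma_1\partial_v\cA_0-\cA_0\partial_v\Gamma_1)\,dx .$$
Let $j_*$ be the remainder of $\nu+2$ modulo $n$. It is odd, and equals $n/2$ if $s'=0$.

Suppose $j_*\le n/2$. Define $i$ by $\nu+2+ni=j_*\ell$. Then $i<\ell/2$, so the coefficient of $\tau^i$ in $\psi$ has valuation $-1$. We take $k_*=2i+3<k_0+\ell$.

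Suppose $j_*>n/2$. We have $\alpha\psi+\tau\psi'=1/f$. So $\chi=\psi/f$ satisfies $(1-\tau)(\alpha\chi+\tau\chi')-\tau\chi/2=1$, and its coefficients are $\chi_N=(\alpha+\frac12)_N/(\alpha)_{N+1}$. Up to $\theta$ times a unit, the integrand of $\Gamma_2$ is
$$x^{\nu+3}v^5(\tau f'\psi-f\psi-\tau f\psi')=x^{\nu+3}v^5\Big(\big(\alpha-1-(\alpha-\tfrac12)\tau\big)\chi-1\Big).$$
Hence, again up to $\theta$ times a unit, the coefficient of $\Gamma_2$ in order $2N+4$, $N\ge1$, is
\begin{equation}\label{coef}
\frac{(2\alpha+N-1)\,(\alpha+\frac12)_{N-1}}{(\nu+4+nN)\,(\alpha)_{N+1}} .
\end{equation}
Define $N$ by $\nu+4+nN=(j_*+2)\ell$. Then $n(2\alpha+N-1)\equiv\nu-n\not\equiv0\pmod\ell$. After multiplication by $n$, the factors of the two rising factorials are positive integers less than $(j_*+2)\ell$. Since $\ell\equiv1\pmod n$, the only multiple of $\ell$ among them is $j_*\ell$ in the denominator and $(j_*-n/2)\ell$ in the numerator. So \eqref{coef} has valuation $-1$. We take $k_*=2N+4$. As $j_*+2\le n+1$, we have $k_*<k_0+2\ell$. \qed

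We fix this $k_*$. Note that $k_*<3\ell$.

\subsection{The descent}

Starting from \eqref{veq}, we perform the following step for $k=1,2,\dots$ in turn. Let $B$ be the sum of those monomials of $A_k$ whose exponents are prime to $\ell$. It is integral, because $A_k'$ is. The substitution $v\mapsto v-Bv^{k+1}$ removes $B$, does not change the lower orders, and keeps $\cA$ integral. All exponents are less than $\ell^2$. Hence, with $X=x^\ell$ and with a new meaning of $A_k$, we arrive at an admissible equation
\begin{equation}\label{desc}
\ell\,dv=\sum_kv^{k+1}dA_k(X),\qquad A_k\in\cO[\theta][X],\quad A_k(0)=0 .
\end{equation}
The defect of $X^jv^k$ is $nk/2-j\ell$, so all degrees in $X$ are now bounded, and integration in $X$ does not change valuations. An integral admissible substitution $v\mapsto v+B(X)v^{k+1}$ preserves the form \eqref{desc} and adds $\ell B$ to $A_k$. By Lemmas \ref{inv} and \ref{nonint}, equation \eqref{desc} has property (C) but not (T).

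Write $A_k=E_k+\theta B_k$, with $E_k\in\cO[X]$ even and $B_k\in\cO[X]$ odd. Admissibility shows that
\begin{itemize}
\item $E_k=0$ for $k<k_0$, and $\deg B_k\le1$ for $k\le k_0$;
\item $E_k$ is a multiple of $X^2$ for $k_0\le k<2k_0$, and $\deg E_{2k_0}\le4$.
\end{itemize}
Put $W=E_{k_0}=aX^2$. The monomial $X^2v^{k_0}$ has defect $s$, so by \eqref{rule} its coefficient is the same as in \eqref{veq}. That is, $a=b_ic^i$ with $i=2(\ell-1)/n<\ell/2$. Therefore $a$ is a unit. None of the transformations below changes it.

\subsection{The first odd coefficient}

\begin{lemma}\label{first}
Let an admissible equation \eqref{desc} have property (C), let $a$ be a unit, and let $k_1\le k_*$. Suppose that $B_k=0$ for $k<k_1$, and that $E_k=0$ for $k_0<k<\min(k_1,2k_0)$. Then $B=B_{k_1}$ satisfies $B(1)\equiv0\pmod\ell$. Moreover, $B\equiv0\pmod\ell$ unless $k_1=k_0+\ell$.
\end{lemma}
\pr Write $\Gamma=v(1+\gamma)$, $\gamma=\sum\gamma_kv^k$. By \eqref{pde}, $\gamma_k=0$ for $k<k_1$, and $\gamma_{k_1}=2\theta B/\ell$. So (C) gives $B(1)\equiv0$. If $k_1\le k_0$, then $B$ is a multiple of $X$ and we are done. Assume that $e=k_1-k_0>0$.

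Give a monomial of order $k$, whose coefficient has valuation $\mu$, the weight $k+\mu k_0$. All terms $\ell^{-1}A_kv^k$ have nonnegative weight, and the terms $\ell^{-1}\theta B_kv^k$ have weight at least $e$. Equation \eqref{pde} reads
\begin{equation}\label{lin}
\gamma_X=\ell^{-1}\sum_kv^k\big(E_k'\,(k\gamma-v\gamma_v)+2\theta B_k'\big)+\cdots,
\end{equation}
where the omitted terms are at least quadratic in $\gamma$ and the $B_k$. By induction on the order, $\gamma$ has weight at least $e$. So the omitted terms have weight at least $2e$.

Put $K_N=k_1+Nk_0$ and $\gamma_{K_N}=\theta\ell^{-N-1}G_N$, for $0\le N\le3n+2$. Then $G_N\in\cO[X]$, $G_N(0)=0$ and $G_0=2B$. By (C),
\begin{equation}\label{end}
G_N(1)\equiv0\pmod{\ell^{N+1}} .
\end{equation}
The terms of weight $e$ in \eqref{lin} give
\begin{equation}\label{rec1}
G_{N+1}'\equiv(k_0-K_N)\,W'G_N\pmod\ell .
\end{equation}

Suppose that $B\not\equiv0$. Let $t\ge0$ be the least integer with $K_t\equiv k_0\pmod\ell$. By admissibility, $\deg B\le2n+1$. Apply Lemma \ref{mom} to \eqref{end} and \eqref{rec1}, with $M=\min(t,n)$. It shows that $t<n$, and that the reduction of $B$ has degree at least $2t+3$. If $t=0$, then $k_1=k_0+\ell$, since $k_1<k_0+2\ell$. It remains to exclude $t\ge1$.

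In this case \eqref{rec1} breaks off at $N=t$, and we have to compute modulo $\ell^2$. Since $\deg B\ge5$, we have $nk_1/2\ge5\ell+s'$, so $k_1>2k_0$ and $2e>e+k_0$. Also $E_k=0$ for $k_0<k<2k_0$. Put $E=E_{2k_0}$. For $N\ge1$ the terms of weight at most $e+k_0$ in \eqref{lin} give
\begin{equation}\label{rec2}
G_{N+1}'\equiv(k_0-K_N)\,W'G_N+\ell\,(2k_0-K_{N-1})\,E'G_{N-1}\pmod{\ell^2}.
\end{equation}
Write $K_t=k_0+\kappa\ell$, where $\kappa$ is a bounded positive integer. For $N>t$ the polynomial $G_N$ is divisible by $\ell$. Let $H_N$ be the reduction of $G_N/\ell$, and let $G,G_-$ be the reductions of $G_t,G_{t-1}$. Over the residue field, \eqref{rec1} and \eqref{rec2} become
\begin{align*}
G'&=k_0W'G_-, & H_{t+1}'&=-\kappa W'G+2k_0E'G_-,\\
H_{t+2}'&=-k_0W'H_{t+1}+k_0E'G, & H_{N+1}'&=-(N-t)k_0W'H_N\quad(N\ge t+2).
\end{align*}
These polynomials are odd, and they vanish at $1$ by \eqref{end}. Also $G\ne0$, by the choice of $t$. As $\deg H_{t+2}\le4n+3$, Lemma \ref{mom} with $M=2n+1$ gives $H_{t+2}=0$.

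Thus $H_{t+1}=RG$, where $R=E'/W'=r_2X^2+r_0$. Substituting this in the first two equations, we get
$$RG'=(R'+\kappa W')\,G=2(r_2+\kappa a)\,XG .$$
Comparison of the lowest terms gives $r_0=0$. Then $r_2XG'=2(r_2+\kappa a)G$, and $r_2\ne0$ because $\kappa a\ne0$. Since $G$ has bounded degree, it must be a monomial. This contradicts $G(1)=0$. \qed

\subsection{Proof of Proposition \ref{key}}

We remove $B_{k_1}$ for $k_1=1,\dots,k_*$ in turn, keeping the hypotheses of Lemma \ref{first} and not affecting whether (T) holds.

If $B=B_{k_1}$ is divisible by $\ell$, we use the substitution $v\mapsto v-\theta\ell^{-1}Bv^{k_1+1}$. If $k_0<k_1<2k_0$, we then also remove $E_{k_1}$. This is possible because the admissible substitution $v\mapsto v+\lambda v^{k_1-k_0+1}$, $\lambda\in\cO$, adds $\lambda(k_1-2k_0)W$ to $A_{k_1}$ and leaves the lower orders unchanged.

By Lemma \ref{first}, the only other case is $k_1=k_0+\ell$, and then $s'\ne0$ by Lemma \ref{nonint}. Put
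$$\varphi=\theta\,\frac{B-B(1)X}{2aX}.$$
This is an even integral polynomial vanishing at $\pm1$. Replace $X$ by $X-\varphi(X)v^\ell$. The lines $X=\pm1$ are fixed pointwise, so (C) is preserved. Write \eqref{desc} as $\ell\,dv=\cA(X,v)\,dX$. The new equation is
$$\ell\,dv=\frac{\cA(X-\varphi v^\ell,v)\,(1-\varphi'v^\ell)}{1+\varphi v^{\ell-1}\cA(X-\varphi v^\ell,v)}\,dX .$$
It again has the form \eqref{desc}. The orders below $k_1$ are unchanged, and $B$ is replaced by $B(1)X$, which is divisible by $\ell$.

It remains to check admissibility and (T). The order $k_1$ is even, so the monomials of $(B-B(1)X)v^{k_1}$ have defect at least $D$. Hence those of $\varphi v^\ell/X$ have defect at least $D-s=s'$. These last defects are multiples of $\ell$, and $s'\ne0$ is bounded, so they are greater than $s'$. Every new monomial of the equation is a product of at least one of them and at least one old monomial. As in Lemma \ref{inv}, its defect is therefore greater than $D$. So the new equation is admissible, and $\Gamma$ changes only in defects greater than $D$. Now we continue as in the previous case.

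At the end $A_1,\dots,A_{k_*}$ are even. Hence $\Gamma\equiv v\pmod{v^{k_*+2}}$, and (T) holds. This contradicts Lemma \ref{nonint}. \qed

\section{Centers over a quadratic polynomial}

\begin{theo}\label{quad}
Let $Q=x^2-1$, let $P_0\in\cP$ be even, and let $P_1\in\cP$ be odd and nonzero. Then equation \eqref{abel} has a center neither for $P=P_0+P_1$ nor for $P=P_0+\eta P_1$.
\end{theo}
\pr We treat the cases not covered by Proposition \ref{key}.

1. Let $P=P_0+P_1$ have degree at most $4$. Then $P_1=\lambda(x^3-x)$, and $V_3=-\int_{-1}^1P\,dQ=8\lambda/15\ne0$.

2. Let $P=P_0+P_1$ have odd degree $n\ge5$. Take a large prime $\ell=ni+2$, and put $k=2i+1$. As a function of the upper limit, an $r$-fold iterated integral entering $V_k$ has degree at most $nk/2-r(n/2-2)$. For $r\ge2$ this is less than $\ell$, and these integrals are $\ell$-integral. For $r=1$ the only term which is not $\ell$-integral is the leading one, a unit times $x^\ell/\ell$. So $V_k\ne0$.

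3. Let $P=P_0+\eta P_1$, with $\deg P_0\le4$, so that $P_0=\alpha Q+\beta Q^2$. Along a solution $y$ of the unperturbed equation we have $(\log y^3)'-(3p_0y^2+2qy)=qy$, where $p_0=P_0'$. So the variational equation shows that a center requires
\begin{equation}\label{var}
\int_{-1}^1K(Q)\,dP_1=0,\qquad K(z)=\exp\int Y(z)\,dz,
\end{equation}
for all small solutions $Y$ of $Y'=Y^2+(\alpha+2\beta z)Y^3$.

If $\beta=0$, normalize $K(0)=1$ and expand $K$ in powers of $Y(0)$. The $i$-th coefficient is a monic polynomial of degree $i$. Hence $\int Q^idP_1=0$ for all $i$, and $P_1=0$ as in Lemma \ref{mom}.

If $\beta\ne0$, put $\zeta=z+\alpha/(2\beta)$. The small solutions are $\lambda Y_1(\lambda\zeta)$, where $Y_1'=Y_1^2+2\beta\zeta Y_1^3$ and $Y_1(0)=1$. So $K$ is proportional to $K_1(\lambda\zeta)$, where $K_1=\exp\int_0Y_1$. If $K_1$ were a polynomial, then $Y_1=K_1'/K_1$ would have a simple pole at some $\zeta\ne0$, which the equation forbids. So $K_1$ has infinitely many nonzero Taylor coefficients. With $r=x^2$ and $e=\alpha/(2\beta)-1$, condition \eqref{var} now gives
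$$\int_0^1(r+e)^i\,r^{-1/2}P_1'(\sqrt r)\,dr=0$$
for infinitely many $i$. Here $P_1'(\sqrt r)$ is a nonzero polynomial in $r$. The function $|r+e|^2$ is strictly convex, so it is maximal only at one or both endpoints. By Laplace's method, such an endpoint contributes $C(r+e)^ii^{-\mu}(1+o(1))$ with $C\ne0$, where $\mu\in\frac12+\mathbb Z$ for $r=0$ and $\mu\in\mathbb Z$ for $r=1$. The two contributions cannot cancel, so the integral is nonzero for all large $i$. This is a contradiction. \qed

\section{Center Set near infinity}

Fix $d$ and $m\ge5$. Let $\cN\subset\cP_d\times\cP_m$ be the set of primitive pairs $(P,Q)$ for which \eqref{abel} has a center. It is constructible and defined over $\mathbb Q$. Compactify $\cP_d$ to a projective space, take the closure of $\cN$, and let $J\subset\cP_m$ be the projection of its part at infinity. Thus $Q_0\in J$ if there are pairs $(P,Q)\in\cN$ with $Q\to Q_0$ and $P\to\infty$. The set $J$ is algebraic, and it is a cone by the scaling symmetry. Our aim is to bound its dimension.

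\subsection{Definite polynomials}

\begin{lemma}\label{approx}
Let $P_t\in\cP_d$, $Q_t\in\cP_m$ be holomorphic near $t=0$ and primitive for $t\ne0$. Suppose that $Q_0\ne0$ and $P_0\in\C[Q_0]$. Then
$$P_t=S_t(Q_t)+t^bR+O(t^{b+1})$$
for some $b\ge1$, some $S_t\in\C[t][z]$ with $S_t(0)=0$, and some $R\in\cP\setminus\C[Q_0]$.
\end{lemma}
\pr There is such a representation with $b=1$ and $R\in\cP$. As long as $R\in\C[Q_0]$, we can absorb it into $S_t$ and increase $b$. Suppose that this never stops. Choose $x_0\ne x_1$ with $Q_0(x_0)=Q_0(x_1)$ and $Q_0'(x_1)\ne0$. There is a holomorphic germ $\sigma(x,t)$ with $\sigma(x_0,0)=x_1$ and $Q_t(\sigma)=Q_t(x)$. Then $P_t(\sigma)-P_t(x)$ vanishes to all orders in $t$, hence identically. This contradicts primitivity. \qed

\begin{lemma}\label{inf}
If $Q_0\in J$ has prime degree, then there is a nonzero $P_0\in\cP_d$ which is not definite and satisfies $M_k(P_0,Q_0)=0$ for all $k$.
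\end{lemma}
\pr By curve selection there is a holomorphic germ $(P_t,Q_t)$, with $P_0\ne0$, such that $(t^{-2e}P_t,Q_t)\in\cN$ for $t\neq0$, where $e\ge1$. By scaling, $V_k(P_t,t^eQ_t)=0$. Divide by $t^e$ for odd $k$ and by $t^{2e}$ for even $k$, and let $t\to0$. This gives $M_k(P_0,Q_0)=0$.

Suppose that $P_0$ is definite. By Theorem \ref{pmp}, $Q_0\in\C[W_1]$. Since $\deg Q_0$ is prime, $\C[W_1]=\C[Q_0]$. So Lemma \ref{approx} applies. The pair $(S_t(Q_t),t^eQ_t)$ satisfies the Composition Condition, so it solves the Center Equations too. For odd $k$, subtract the two equations and take the coefficient of $t^{e+b}$. We get $\int_{-1}^1P_0^iR\,dQ_0=0$ for all $i\ge0$. By Theorem \ref{pmp} again, a primitive of $R\,dQ_0$ lies in $\C[Q_0]$. Hence $R\in\C[Q_0]$, a contradiction. \qed

\subsection{Non-definite polynomials}

For a monic odd polynomial $Z$ of degree $g$ and an even polynomial $A$, let $\rho(Z,A)$ be the coefficient of $x^{-1}$ in the expansion of $Z^{(g-1)/g}A'$ at infinity, where $Z^{(g-1)/g}=x^{g-1}+\cdots$.

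\begin{lemma}\label{window}
Let $Z\in\cP$ be monic and odd of degree $g$, and let $A\in\cP$ be even of degree less than $g$. Let $Q_0=\lambda Z+A$ with $\lambda\ne0$, and let $P_0=U(Z^2)\in\cP$ be nonzero. If $M_k(P_0,Q_0)=0$ for all even $k$, then $\rho(Z,A)=0$.
\end{lemma}
\pr Write $\omega=\lambda\omega_Z+\omega_A$ according to the decomposition of $dQ_0$, and put $I=\int_{-1}^x\omega_Z$. In \eqref{mel}, the terms quadratic in $\omega_Z$ or in $\omega_A$ vanish, since they are pulled back by $Z$ or by $x^2$. Integrating one of the mixed terms by parts, we obtain
$$0=\int_{-1}^1(I\,\partial_v\omega_A-\omega_A\,\partial_vI)=\sum_Nv^{2N+3}\int_{-1}^1L_N(Z)\,dA .$$
Let $u=\deg U$. The polynomial $L_N$ is odd, of degree at most $2uN+1$, and it is $\ell$-integral for large primes $\ell>2uN+1$.

We compute its leading coefficient. Let $c$ be the leading coefficient of $2U$, and put $\tau=cZ^{2u}v^2$, $\alpha=1/(2u)$. The top part of $I$ is $v^2Z\phi(\tau)$, where $\alpha\phi+\tau\phi'=\alpha f$. So the top part of $\sum v^{2N+3}L_N$ is
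$$2v^3Z\tau(\phi f'-f\phi')=-2v^3Z(1-\tau)\tau\chi',\qquad\chi=\phi/f .$$
From $(1-\tau)(\alpha\chi+\tau\chi')-\tau\chi/2=\alpha(1-\tau)$ we get $\chi_1=1/(2\alpha+2)$, and $(\alpha+N)\chi_N=(\alpha+N-\frac12)\chi_{N-1}$ for $N\ge2$. Hence for $N\ge2$ the coefficient of $Z^{2uN+1}$ in $L_N$ is
$$-c^N\,\frac{2\alpha+N}{\alpha+N}\,\chi_{N-1},$$
which is a unit for large primes $\ell>2uN+1$.

Take a large prime $\ell=2guN+1$. The polynomial $L_N(Z)A'$ has degree less than $2\ell-1$, and its integral vanishes. So its coefficient at $x^{\ell-1}$ is divisible by $\ell$. Only $Z^{2uN+1}A'$ contributes to this coefficient, because $Z^{2uN-1}A'$ has degree less than $\ell-1$. As $2uN+1\equiv(g-1)/g\pmod\ell$, the binomial expansion shows that the contribution is congruent to a unit times $\rho(Z,A)$. There are infinitely many such primes, so $\rho(Z,A)=0$. \qed

\begin{lemma}\label{class}
Let $Q_0\in J$ have degree $g\in\{3,5\}$, and write $Q_0=\lambda Z+A$ with $Z$ monic and odd, and $A$ even. Then either $\rho(Z,A)=0$, or $Q_0$ lies in one of countably many linear subspaces, which have dimension one if $g=3$ and at most two if $g=5$.
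\end{lemma}
\pr Take $P_0$ from Lemma \ref{inf}, and write $Q_0=\sum S_j(W_j)$ by Theorem \ref{pmp}. We may assume that all summands have degree at most $g$. Indeed, if the largest degree exceeds $g$, then it is attained by two summands. By \cite{eng} the two corresponding rings $\C[W_j]$ have a common element of this degree, and moving a multiple of it from one summand to the other lowers the degree of one of them.

So some $W_j$, which we call $W$, has the prime degree $g$. Hence $U_1$ is linear, and we are in case (a) or (b). If $W^*$ is the other factor, then $Q_0=\mu W+S(W^*)$, with $\mu\ne0$ and $\deg S(W^*)<g$.

If $\deg W^*=2$, then $U_1$ is a multiple of $x$, $W$ is odd, and $P_0$ is a polynomial in $W^2$. So $W$ is proportional to $Z$, and Lemma \ref{window} gives $\rho(Z,A)=0$.

Let $\deg W^*\ge3$. Then $\deg S\le1$, and $S$ is constant if $\deg W^*>g$, in particular if $g=3$. So it suffices to see that there are only countably many possibilities for $W$, and for $W^*$ when $\deg W^*<g$, up to constant factors. In case (b) the pair $T_{n_1},T_{n_2}$ is primitive, so there are finitely many choices of $U_1(\pm1)$ for given $n_1,n_2$. In case (a) we can rescale $U_1$ so that $U_1(-1)=1$. Then $U_1(1)$ is an $n$-th root of unity different from $1$, and $R(1)=0$. If $W=W_1$, then $\deg W^*>g$. If $W=W_2$, then $n\ge3$ and $g\le5$ force $R$ to be a multiple of $z-1$. \qed

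\begin{proposition}\label{codim}
The set $J$ has codimension at least two in $\cP_m$.
\end{proposition}
\pr We have $\rho\big(x^3-x,\alpha(x^2-1)\big)=-2\alpha/9$. So by Lemma \ref{class} there is a cubic
$$Q_*=\mu(x^3-x)+\alpha_*(x^2-1),\qquad \mu\alpha_*\ne0,$$
which is not in $J$.

Write a quintic in $\cP$ as $\lambda x(x^2-1)(x^2-c)+\alpha(x^2-1)+\beta(x^4-1)$, and put
$$(1-z)^{4/5}(1-cz)^{4/5}=\sum a_i(c)z^i .$$
The condition $\rho=0$ defines the hypersurface
$$\mathcal D:\quad\alpha\,a_3(c)+2\beta\,a_4(c)=0,\qquad\lambda\ne0 .$$
The polynomial $a_i(c)$ has degree $i$, and
$$(i+1)a_{i+1}=(i-\tfrac45)(1+c)\,a_i+(\tfrac{13}5-i)\,c\,a_{i-1}.$$
A common zero $c\ne0$ of $a_3,a_4$ would therefore be a zero of $a_0=1$, and $a_3(0)\ne0$. So $a_3,a_4$ have no common zero, and $\mathcal D$ is irreducible of dimension three. Its closure contains $Q_*$: let $c\to\infty$ with $\lambda=-\mu/c$, $\alpha=\alpha_*$, and $\beta=-\alpha a_3/(2a_4)\to0$.

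Suppose that $J$ has a component of codimension at most one. This component is a cone, so it meets the four-dimensional space $\cP_5$ in a set with an irreducible component $H$ of dimension at least three. If $H\subset\cP_4$, then $H=\cP_4$. Otherwise, by Lemma \ref{class}, $H$ is covered by $\cP_4$, $\mathcal D$ and countably many planes, so $H$ is the closure of $\mathcal D$. In both cases $Q_*\in H\subset J$, a contradiction. \qed

\section{Main results}

\noindent{\bf Proof of Theorem \ref{main2}:} By scaling we may take $Q=x^2-1$. An even $P$ is a polynomial in $Q$, and so gives a center. By Theorem \ref{quad}, no other $P$ does. \qed

\noindent{\bf Proof of Theorem \ref{main1}:} We first show that the projection of $\cN$ to $\cP_m$ is not dense. Otherwise some irreducible component $Y$ of the closure of $\cN$ in $\cP_d\times\cP_m$ dominates $\cP_m$.

Over $\cP_m\setminus J$ the map $Y\to\cP_m$ is proper and affine, hence finite. Consider a coefficient of $P$ as a function on $Y$. Its minimal polynomial over the function field of $\cP_m$ has coefficients regular outside $J$. By Proposition \ref{codim} they are regular everywhere. So $Y\to\cP_m$ is finite, and therefore surjective.

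In particular $Y$ contains a point $(P_0,Q_0)$ with $Q_0=x^2-1$. This point is a center, so $P_0$ is even by Theorem \ref{main2}. Choose a holomorphic germ $(P_t,Q_t)$ through it which lies in $\cN$ for $t\ne0$, and apply Lemma \ref{approx}. Both $(P_t,Q_t)$ and $(S_t(Q_t),Q_t)$ solve the Center Equations. Taking the coefficient of $t^b$ in the difference, we find that $P_0+\eta R$ gives a center over $Q_0$. The same is true for the even part of $R$, and hence, by linearity, for its odd part. The odd part is nonzero, since $R\notin\C[Q_0]$. This contradicts Theorem \ref{quad}.

Now let $\Sigma_{d,m}$ be the Zariski closure of the union of three sets: the projection of $\cN$, the space $\cP_{m-1}$, and the set of decomposable polynomials of degree $m$ in $\cP_m$. The last set has dimension at most $m/2+1<m-1$. So $\Sigma_{d,m}$ is a proper algebraic subset of $\cP_m$, defined over $\mathbb Q$.

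Let $Q\notin\Sigma_{d,m}$ and $P\in CS_{d,Q}$. The pair $P,Q$ is not primitive and $Q$ is indecomposable, so $P\in\C[Q]$. Conversely, $\C[Q]\cap\cP_d\subset COS_{d,Q}\subset CS_{d,Q}$. Finally, a polynomial $Q$ with algebraically independent $c_i$ lies outside $\Sigma_{d,m}$ for every $d$. \qed

\end{document}
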